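# Orientable cycle double covers as unit vector flows over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The orientable 5-cycle double cover conjecture is a well-known strengthening of Tutte's 5-flow conjecture. We show that it is equivalent to Jain's unit vector flow conjecture with the real numbers replaced by $\mathbb Z_5$. The analogous statement for six cycles would strengthen Seymour's 6-flow theorem. We show that it is equivalent to a condition on the supports of four 3-flows. These are equivalences only: we do not prove any of the conjectures.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. Each graph carries an arbitrary reference orientation. For an abelian group $\Gamma$, a *$\Gamma$-flow* is a map $\varphi:E(G)\to\Gamma$ obeying Kirchhoff's law at every vertex. A *nowhere-zero $k$-flow* is a $\mathbb Z$-flow with $0<|\varphi(e)|<k$ for all $e$. By a theorem of Tutte [13], a graph has one exactly when it has a $\mathbb Z_k$-flow with no zero value.

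**Conjecture 1 (Tutte [13]).** *Every bridgeless graph has a nowhere-zero 5-flow.*

Seymour [12] proved this with 6 in place of 5. DeVos, Rollová and Šámal [2] gave two further proofs, and recently Jafari [6] derived Seymour's theorem from a general result on spanning tree packings.

An *orientable $k$-cycle double cover* of $G$ is a list of $k$ possibly empty subgraphs. Each is oriented so that indegree equals outdegree at every vertex, and each edge of $G$ is used exactly once in each direction. Equivalently, it is a $\mathbb Z^k$-flow with values in
$$R_k=\{\mathbf e_i-\mathbf e_j : i\ne j\}.$$
Sending $\mathbf e_i$ to $i$ turns such a cover into a nowhere-zero $k$-flow. Hence the next conjecture implies Conjecture 1.

**Conjecture 2 (Archdeacon [1], Jaeger [5]).** *Every bridgeless graph has an orientable 5-cycle double cover.*

In the same way, the version with six cycles would imply Seymour's theorem. The cycle double cover conjecture was proved by OpenAI in 2026 (see [11]), but to our knowledge the orientable version is open for every $k\ge5$. A third conjecture has a geometric flavour.

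**Conjecture 3 (Jain, see [3]).** *Every bridgeless graph has a flow whose values are unit vectors in $\mathbb R^3$.*

After scaling, this asks for three real flows $x,y,z$ such that, on every edge,
$$x^2+y^2+z^2=2. \tag{1}$$
This equation makes sense over any field. Our first result identifies its solutions over $\mathbb Z_5$.

**Theorem 4.** *A cubic graph has an orientable 5-cycle double cover if and only if it has three $\mathbb Z_5$-flows satisfying (1). Moreover, Conjecture 2 holds if and only if every bridgeless graph has three such flows.*

Over $\mathbb Z_3$ the square of a flow records only its support. This leads to a description of the six-cycle problem that imposes no compatibility between the orientations of different subgraphs.

**Theorem 5.** *The following statements are equivalent.*

1. *Every bridgeless graph has an orientable 6-cycle double cover.*
2. *Every bridgeless graph has four $\mathbb Z_3$-flows $x,y,z,w$ such that, on every edge,*
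$$x^2+y^2+z^2-w^2=2. \tag{2}$$
3. *Every bridgeless graph has subgraphs $H_0,H_1,H_2,H_3$, each with a nowhere-zero 3-flow, such that every edge outside $H_0$ lies in exactly two of $H_1,H_2,H_3$, and every edge of $H_0$ lies in none or all of them.*

The closest earlier results concern covers without orientations. Král', Máčajová, Pangrác, Raspaud, Sereni and Škoviera [7] expressed 5-cycle double covers as colourings by the Desargues configuration. OpenAI's proof works with linear algebra over $\mathbb Z_2$; see also Hušek and Šámal [4]. Relations between orientable covers and real vector flows are studied in [8, 9].

The geometry behind our proofs is classical. The root lattices $A_4$ modulo 5 and $A_5$ modulo 3 give the exceptional representations of $S_5$ and $S_6$ in orthogonal groups of dimensions three and four. What we add is the observation that Kirchhoff's law can be lifted back from these quotients. Modulo 5 it lifts at every cubic vertex, and modulo 3 it lifts across every triangle.

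## 2. A Standard Reduction

The following reduction is well known.

**Lemma 6.** *Let $k\ge2$. If every bridgeless cubic graph has an orientable $k$-cycle double cover, then so does every bridgeless graph.*

*Proof.* Let $G$ be a counterexample with no isolated vertices and with as few edges as possible. Covers of the blocks combine into a cover of $G$, so $G$ is a single block. It is not a cycle, since a cycle can be covered by its two orientations. It has no vertex of degree two, since we could suppress that vertex and extend a cover of the smaller graph.

Replace each vertex $v$ by a cycle of length $\deg(v)$, attaching one edge of $\delta(v)$ to each vertex of this cycle. The resulting graph is cubic. Each new edge lies on a cycle, and each cycle of $G$ extends to a cycle of the new graph, so the new graph is bridgeless. It therefore has a flow with values in $R_k$. Contracting the new cycles gives such a flow in $G$, a contradiction. ∎

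All value sets below are closed under negation, so we may reverse edges of the reference orientation whenever convenient.

## 3. Five Cycles

Index the coordinates of $\mathbb Z^5$ by the elements of $\mathbb Z_5$. Define a homomorphism $\pi:\mathbb Z^5\to\mathbb Z_5^3$ by $\pi(\mathbf e_a)=(a,a^2,a^3)$, and let
$$S=\{(f,g,h)\in\mathbb Z_5^3 : 4fh-3g^2=1\}.$$

**Lemma 7.** *The map $\pi$ is a bijection from $R_5$ to $S$. If $\alpha_1,\alpha_2,\alpha_3\in R_5$ and $\sum_i\pi(\alpha_i)=0$, then $\sum_i\alpha_i=0$.*

*Proof.* For $a\ne b$ we have
$$4(a-b)(a^3-b^3)-3(a^2-b^2)^2=(a-b)^4=1,$$
so $\pi(R_5)\subseteq S$.

Now let $(f,g,h)\in S$. If $f=0$ then $g^2=3$, which is impossible in $\mathbb Z_5$. Thus $f\neq0$, and there is exactly one pair $(a,b)$ with $a-b=f$ and $a+b=g/f$. The point $\pi(\mathbf e_a-\mathbf e_b)$ lies in $S$ and has first two coordinates $f$ and $g$. The equation of $S$ then forces its third coordinate to be $h$. This proves the first assertion.

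For the second, write $\alpha_i=\mathbf e_{a_i}-\mathbf e_{b_i}$. The hypothesis says that
$$a_1^j+a_2^j+a_3^j=b_1^j+b_2^j+b_3^j \qquad (j=1,2,3).$$
Since 2 and 3 are invertible in $\mathbb Z_5$, Newton's identities give $\prod_i(t-a_i)=\prod_i(t-b_i)$ in $\mathbb Z_5[t]$. So the $a_i$ and the $b_i$ form the same multiset, and $\sum_i\alpha_i=0$. ∎

*Proof of Theorem 4.* The substitution
$$x=3f-h,\qquad y=3h-f,\qquad z=2g$$
is invertible over $\mathbb Z_5$, and
$$x^2+y^2+z^2=3fh+4g^2=2(4fh-3g^2).$$
Hence triples of $\mathbb Z_5$-flows satisfying (1) correspond to flows with values in $S$.

If $\varphi$ is a flow with values in $R_5$ on any graph, then $\pi\circ\varphi$ is a flow with values in $S$. Conversely, suppose that $G$ is cubic and $\psi$ is a flow with values in $S$. For each edge $e$, let $\varphi(e)$ be the unique element of $R_5$ with image $\psi(e)$. This assignment commutes with negation. At a given vertex we may therefore orient all three edges outward, and Lemma 7 shows that $\varphi$ obeys Kirchhoff's law there. So $\varphi$ is an orientable 5-cycle double cover.

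The last sentence of the theorem now follows from Lemma 6. ∎

## 4. Six Cycles

On $\mathbb Z_3^4$ consider the bilinear form
$$B(u,v)=u_1v_1+u_2v_2+u_3v_3-u_4v_4,$$
and let $T=\{u : B(u,u)=2\}$. Quadruples of $\mathbb Z_3$-flows satisfying (2) are precisely the flows with values in $T$.

Define a homomorphism $\rho:\mathbb Z^6\to\mathbb Z_3^4$ by sending $\mathbf e_1,\dots,\mathbf e_6$ to
$$(1,1,1,0),\quad (1,-1,-1,0),\quad (-1,1,-1,0),\quad (-1,-1,1,0),\quad (0,0,0,1),\quad (0,0,0,-1).$$

**Lemma 8.** *The map $\rho$ is a bijection from $R_6$ to $T$. If $\alpha,\beta,\gamma\in R_6$ and $\rho(\alpha)+\rho(\beta)+\rho(\gamma)=0$, then either $\alpha+\beta+\gamma=0$ or $\alpha=\beta=\gamma$.*

*Proof.* A vector of $T$ has one of three forms.

- Its last coordinate is zero and exactly two others are nonzero. These 12 vectors are the images of $\mathbf e_i-\mathbf e_j$ with distinct $i,j\le4$.
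- All four coordinates are nonzero. These 16 vectors are the images of $\pm(\mathbf e_i-\mathbf e_j)$ with $i\le4<j$.
- Only its last coordinate is nonzero. These 2 vectors are the images of $\pm(\mathbf e_5-\mathbf e_6)$.

As $|R_6|=30$, this proves the first assertion.

Next we claim that
$$B(\rho(\alpha),\rho(\beta))\equiv\alpha\cdot\beta \pmod 3 \qquad (\alpha,\beta\in R_6). \tag{3}$$
Put $d_{ij}=B(\rho(\mathbf e_i-\mathbf e_j),\rho(\mathbf e_i-\mathbf e_j))$. This is 0 for $i=j$ and 2 otherwise, so it agrees with $\|\mathbf e_i-\mathbf e_j\|^2$. Expanding gives
$$2B(\rho(\mathbf e_i-\mathbf e_j),\rho(\mathbf e_k-\mathbf e_l))=d_{il}+d_{jk}-d_{ik}-d_{jl}.$$
The same identity holds for the usual inner product, and (3) follows.

Suppose now that $\rho(\alpha)+\rho(\beta)=-\rho(\gamma)$. Applying $B$ to each side with itself gives $4+2\,\alpha\cdot\beta\equiv2\pmod 3$. Since $|\alpha\cdot\beta|\le2$, we have $\alpha\cdot\beta\in\{-1,2\}$.

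If $\alpha\cdot\beta=-1$, then $-\alpha-\beta$ belongs to $R_6$ and has the same image as $\gamma$, so it equals $\gamma$. If $\alpha\cdot\beta=2$, then $\alpha=\beta$. In this case $\rho(\gamma)=-2\rho(\alpha)=\rho(\alpha)$, so $\gamma=\alpha$. ∎

The second outcome of Lemma 8 is the only obstacle to lifting a flow. It cannot occur on the three edges leaving a triangle.

**Lemma 9.** *Let $\psi$ be a flow with values in $T$ on a cubic graph. Let $C$ be a triangle whose three other incident edges all leave $C$ and are oriented away from it. Then these three edges do not all have the same value.*

*Proof.* Suppose they all have value $a$, and orient $C$ cyclically. By Kirchhoff's law, its edges have values $u$, $u+a$ and $u-a$ in some order, for some $u\in T$. Now
$$B(u+a,u+a)+B(u-a,u-a)=2B(u,u)+2B(a,a).$$
All four vectors lie in $T$, so this reads $4=8$, which is false in $\mathbb Z_3$. ∎

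*Proof of Theorem 5.* Composing a cover with $\rho$ shows that statement 1 implies statement 2.

Assume statement 2, and let $G$ be a bridgeless cubic graph. Form $G'$ by replacing each vertex with a triangle. Then $G'$ is bridgeless, so it has a flow with values in $T$. Contracting the triangles gives a flow $\psi$ on $G$ with values in $T$. By Lemma 9, the three outward values at a vertex of $G$ are never all equal. Let $\varphi(e)$ be the unique element of $R_6$ with image $\psi(e)$. By Lemma 8, $\varphi$ obeys Kirchhoff's law at every vertex, so it is an orientable 6-cycle double cover of $G$. Lemma 6 now gives statement 1.

Finally, by Tutte's theorem, the supports of $\mathbb Z_3$-flows are exactly the edge sets of subgraphs having a nowhere-zero 3-flow. Let $H_1,H_2,H_3,H_0$ correspond to the supports of $x,y,z,w$, and let $t(e)$ be the number of $H_1,H_2,H_3$ containing $e$. For $e\notin H_0$, equation (2) says $t(e)\equiv2\pmod3$, that is, $t(e)=2$. For $e\in H_0$ it says $t(e)\equiv0\pmod 3$, that is, $t(e)\in\{0,3\}$. Thus statements 2 and 3 are equivalent. ∎

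It is instructive to compare (2) with what Seymour's theorem provides; the following observation is standard (compare [3, 10]). Take a nowhere-zero $\mathbb Z_2\times\mathbb Z_3$-flow $(\varphi_2,\varphi_3)$, and let $w$ be a $\mathbb Z_3$-flow with the same support as $\varphi_2$. Set $x=\varphi_3$, $y=\varphi_3+w$ and $z=\varphi_3-w$. On each edge exactly three of these four flows are nonzero. Hence every bridgeless graph has a nowhere-zero $\mathbb Z_3^4$-flow satisfying
$$x^2+y^2+z^2+w^2=0.$$
By Theorem 5, replacing this quadric with the quadric (2) is exactly the orientable 6-cycle double cover problem.
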